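\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Quadratic transport inequalities for positively curved Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
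\maketitle

\begin{abstract}
We consider reversible Markov chains on discrete spaces whose curvature is positive in the sense of Bakry and \'Emery or in the sense of Ollivier. Fathi and Shu obtained an $L^1$ transport-information inequality for such chains, and a weak quadratic one under the stronger exponential curvature condition. We prove that either of the first two conditions already implies the weak quadratic transport-information and transport-entropy inequalities, in both directions and with universal constants. The same holds for the classical distance $W_2$, up to a square root term which cannot be avoided on a graph. As an application, we obtain Talagrand's convex distance inequality for products of the invariant measure. The main step shows that an $L^1$ transport-information inequality and a spectral gap together imply the quadratic inequalities.
\end{abstract}

\section{Introduction}

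On a Riemannian manifold, a positive lower bound on the Ricci curvature gives a logarithmic Sobolev inequality \cite{BE}. From it one deduces that the quadratic transport cost is controlled by the entropy and by the Fisher information \cite{OV,GLWW}. These quadratic inequalities are stable under products and give dimension-free concentration, which their $L^1$ counterparts do not.

For Markov chains on graphs, this line of reasoning fails at its first step. M\"unch \cite{Mu23} has constructed chains whose Bakry--\'Emery curvature and coarse Ricci curvature \cite{Oll} are both bounded away from zero, and whose modified logarithmic Sobolev constant is arbitrarily small. What is known to survive is the $L^1$ theory: the transport-information inequality of Fathi and Shu \cite{FS}, and the transport-entropy inequality, due to Eldan, Lee and Lehec \cite{ELL} in the case of coarse Ricci curvature.

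To our knowledge, the quadratic inequalities available so far need another hypothesis or another parameter. Fathi and Shu assume the exponential curvature condition of \cite{BHLLMY}. Erbar and Maas \cite{EM} and Samson \cite{Sam} assume convexity properties of the entropy, and the defective Talagrand inequality of Pedrotti \cite{Ped} starts from a contraction estimate in $W_2$. One may also go through a modified logarithmic Sobolev inequality \cite{Shu}. The latter holds if a sectional curvature condition is added to the coarse Ricci bound \cite{Mu23,CMS}. Under the Bakry--\'Emery condition, Salez and Youssef \cite{SY} prove a logarithmic Sobolev inequality, with a necessary loss given by the logarithm of the inverse of the smallest positive transition probability.

Our purpose is to show that quadratic transport inequalities require no additional hypothesis and suffer no such loss. We first fix the setting, which is that of \cite{FS}.

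\subsection*{Markov chains and curvature conditions}

Let $K$ be an irreducible Markov kernel on a finite or countable set $\cX$ with at least two points, reversible with respect to a probability measure $\pi$. We write $\mu(h)=\int h\,d\mu$, $L=K-\mathrm{Id}$, $P_t=e^{tL}$, and
\[
\Gamma(u,v)(x)=\frac12\sum_y K(x,y)(u(y)-u(x))(v(y)-v(x)),
\]
with $\Gamma(u)=\Gamma(u,u)$ and $\cE(u)=\pi(\Gamma(u))$. Given a distance $d$ on $\cX$, we set
\[
J=\sup_x\sum_y K(x,y)d(x,y)^2,\qquad \ell=\sup_{K(x,y)>0}d(x,y),\qquad D=\sup_{x,y}d(x,y).
\]
\emph{We always assume that $J<\infty$.} Every $1$-Lipschitz function $h$ satisfies $\Gamma(h)\le J/2$. The main example is the graph distance $d_g$. For it $\ell=1$, and $J$ equals the laziness parameter $J_g=\sup_x(1-K(x,x))\le1$ of \cite{FS}. We denote by $W_p$ the $L^p$ Wasserstein distance on $(\cX,d)$.

\begin{defn}
Let $\kappa>0$. The chain satisfies CD$(\kappa,\infty)$ if
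\[
\tfrac12L\Gamma(h)-\Gamma(h,Lh)\ge\kappa\Gamma(h)
\]
for all bounded $h$. It has coarse Ricci curvature at least $\kappa$ with respect to $d$ if $W_1(P_t^*\delta_x,P_t^*\delta_y)\le e^{-\kappa t}d(x,y)$ for all $x,y\in\cX$ and $t\ge0$.
\end{defn}

The exponential condition CDE$'(\kappa,\infty)$ implies CD$(\kappa,\infty)$ \cite{Mu17}. We shall not use it.

\subsection*{Transport inequalities}

For a probability measure $\nu=f\pi$, the Fisher information is $\I_\pi(f)=4\cE(\sqrt f)$ and the entropy is $\Ent_\pi(f)=\pi(f\log f)$. It is convenient to normalize them as
\[
S(f)=\frac{J}{\kappa^2}\,\I_\pi(f),\qquad H(f)=\frac{J}{\kappa}\,\Ent_\pi(f).
\]
On a graph, $W_2(\nu,\pi)^2$ is not bounded by a multiple of either quantity, because it vanishes only to first order at $\nu=\pi$. The following cost, due to Marton \cite{Mar}, avoids this obstruction.

\begin{defn}
The weak quadratic transport cost is
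\[
\tW_2(\nu|\mu)^2=\inf\ \mathbb{E}\Big[\mathbb{E}[d(X,Y)\mid X]^2\Big],
\]
where the infimum is over all couplings of $X\sim\mu$ and $Y\sim\nu$.
\end{defn}

This cost is not symmetric, and Jensen's inequality gives $W_1\le\tW_2\le W_2$. For the graph distance, the three main theorems of \cite{FS} give the following bounds:
\begin{itemize}
\item[(A)] $W_1(\nu,\pi)^2\le S(f)$ under CD$(\kappa,\infty)$ (see also Remark \ref{r:gamma});
\item[(B)] $\tW_2(\pi|\nu)^2\le2S(f)$ under CDE$'(\kappa,\infty)$;\footnote{The quantity estimated in the proof of (B) is $\sup_g\{\nu(\tQ_1g)-\pi(g)\}$, which is $\tW_2(\pi|\nu)^2$ by \eqref{e:dual} below. In \cite{FS} it is written with the two arguments exchanged. Our results cover both orders.}
\item[(C)] $W_1(\nu,\pi)^2\le\kappa^{-2}\I_\pi(f)\big(J-\frac18\I_\pi(f)\big)$ if the coarse Ricci curvature is at least $\kappa$.
\end{itemize}
That paper leaves open whether CD$(\kappa,\infty)$ implies a weak transport-entropy inequality, and whether (B) holds in the opposite direction, even under CDE$'(\kappa,\infty)$. Our main results answer both questions, and apply equally to coarse Ricci curvature.

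\begin{thm}\label{t:info}
Assume that CD$(\kappa,\infty)$ holds, or that the coarse Ricci curvature with respect to $d$ is at least $\kappa$, where $\kappa>0$. Then every probability measure $\nu=f\pi$ satisfies
\begin{itemize}
\item[(i)] $W_1(\nu,\pi)^2\le\frac12S(f)$;
\item[(ii)] $\tW_2(\pi|\nu)^2\le3S(f)$ and $\tW_2(\nu|\pi)^2\le6S(f)$;
\item[(iii)] $W_2(\nu,\pi)^2\le6S(f)+2\ell\sqrt{S(f)}$, provided $\ell<\infty$.
\end{itemize}
\end{thm}

The new content lies in (ii) and (iii). Part (i) comes from tracking constants in known arguments. It is optimal, and it contains (A) and (C) because $\I_\pi\le4J_g$. In comparison with (B), removing the exponential condition changes the constant from $2$ to $3$.

\begin{thm}\label{t:ent}
Under the assumptions of Theorem \ref{t:info} with $d=d_g$, every probability measure $\nu=f\pi$ satisfies
\[
\tW_2(\pi|\nu)^2\le4H(f),\qquad \tW_2(\nu|\pi)^2\le6H(f),
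\]
and
\[
W_2(\nu,\pi)^2\le11H(f)+6\sqrt{H(f)}.
\]
\end{thm}

Thus Talagrand's $T_2$ inequality holds at all scales larger than one edge, although the modified logarithmic Sobolev inequality may fail with any constant comparable to $\kappa$. Other distances are treated in Theorem \ref{t:entgen}. The hypercube shows that every term in Theorems \ref{t:info} and \ref{t:ent} has the right order. We do not claim that the numerical constants are optimal, except in (i).

For $A\subset\cX^n$ and $x\in\cX^n$, define the convex distance
\[
d_T(x,A)=\sup_{\alpha\in\R_+^n,\ |\alpha|_2=1}\ \inf_{y\in A}\ \sum_{i=1}^n\alpha_i\,d_g(x_i,y_i).
\]

\begin{cor}\label{c:convex}
Under the assumptions of Theorem \ref{t:ent}, for all $n\ge1$ and all nonempty $A\subset\cX^n$,
\[
\int\exp\Big(\frac{\kappa}{12J}\,d_T(x,A)^2\Big)\,\pi^{\otimes n}(dx)\le\frac1{\pi^{\otimes n}(A)}.
\]
\end{cor}

For $K(x,y)=\pi(y)$ we may take $\kappa=1$, and we recover Talagrand's inequality \cite{Tal} with $12$ in place of $4$. All these results rest on the following statement, in which curvature does not appear.

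\begin{thm}\label{t:self}
Let $\kappa>0$. Assume that
\begin{align}
\kappa\Var_\pi(u)&\le\cE(u)&&\text{for all }u\in L^2(\pi),\tag{P}\label{P}\\
W_1(f\pi,\pi)^2&\le\tfrac12S(f)&&\text{for all probability densities }f.\tag{T}\label{T}
\end{align}
Then conclusions (ii) and (iii) of Theorem \ref{t:info} hold.
\end{thm}

The closest earlier argument is that of Y.~Liu \cite{Liu17,Liu20} on manifolds. He derives the quadratic transport-information inequality from a Poincar\'e inequality and a Hardy-type inequality for the distance to a point $x_0$, by splitting $\sqrt f$ around its mean. We use a splitting of the same kind. The constants in \cite{Liu17} involve $\pi(d(x_0,\cdot)^2)$, which is of order $\kappa^{-2}$ on the hypercube, whereas we can only afford $\kappa^{-1}$. We therefore show that \eqref{T} yields a Hardy-type inequality for \emph{every} centered Lipschitz function, and we apply it to the distances to the sublevel sets of a Kantorovich potential.

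Section \ref{s:prelim} collects facts on duality and Hamilton--Jacobi equations. Section \ref{s:L1} derives \eqref{P} and \eqref{T} from curvature. Section \ref{s:L2} proves Theorems \ref{t:self} and \ref{t:info}. Section \ref{s:appl} contains the transport-entropy inequalities, the concentration result and two examples.

\section{Preliminaries}\label{s:prelim}

By reversibility, the Dirichlet form has two one-sided expressions:
\begin{equation}\label{e:onesided}
\cE(u)=\sum_{x,y}\pi(x)K(x,y)(u(x)-u(y))_+^2=\sum_{x,y}\pi(x)K(x,y)(u(y)-u(x))_+^2.
\end{equation}
In the rest of this section we assume $D<\infty$, which will follow from our hypotheses. Write $d_x=d(x,\cdot)$. For a bounded function $g$ and $t>0$, let
\[
\tQ_tg(x)=\inf_{p\in\cP(\cX)}\Big\{p(g)+\frac{p(d_x)^2}{t}\Big\},\qquad
Q_tg(x)=\inf_{y\in\cX}\Big\{g(y)+\frac{d(x,y)^2}{t}\Big\}.
\]
We shall use the Kantorovich--Rubinstein formula for $W_1$ and the duality formulas
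\begin{equation}\label{e:dual}
\frac{\tW_2(\nu|\mu)^2}{t}=\sup_g\{\mu(\tQ_tg)-\nu(g)\},\qquad
\frac{W_2(\nu,\mu)^2}{t}=\sup_g\{\mu(Q_tg)-\nu(g)\},
\end{equation}
where $g$ runs over bounded functions. These are cases of the duality theorem for costs $c(x,p)$ that are bounded, continuous and convex in $p$ \cite{GRST,BBP}, applied to $\cX$ with its discrete topology. They show that $\tW_2^2$ and $W_2^2$ are convex in each argument.

The descending slope of a function $h$ is
\[
|\tn h|(x)=\sup_{y\ne x}\frac{(h(x)-h(y))_+}{d(x,y)}.
\]
By the definition of $J$,
\begin{equation}\label{e:slope}
\sum_yK(x,y)(h(x)-h(y))_+^2\le J\,|\tn h|(x)^2.
\end{equation}

The functions $\tQ_tg$ and $Q_tg$ lie between $\inf g$ and $g$, and are $(2D/t)$-Lipschitz on $\cX$. They are nonincreasing and locally Lipschitz in $t>0$, uniformly in $x$. Moreover $\tQ_tg(x)$ is convex in $t$, since $(p,t)\mapsto p(d_x)^2/t$ is jointly convex, and $Q_tg(x)$ is concave in $1/t$. Hence, outside a countable set of times, both are differentiable in $t$ for all $x$ at once, and dominated convergence allows us to differentiate their integrals. All differential inequalities below are understood outside this set.

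The first two parts of the next lemma come from \cite{Shu,FS}. We include the short proofs.

\begin{lem}\label{l:HJ}
Let $g$ be bounded and $s,t>0$.
\begin{itemize}
\item[(i)] $\tQ_{s+t}g\le\tQ_s\tQ_tg$.
\item[(ii)] $\frac14|\tn\tQ_tg|^2\le-\partial_t^+\tQ_tg\le(g-\tQ_tg)/t$, where $\partial_t^+$ is the right derivative.
\item[(iii)] Let $\ell<\infty$. At a time of differentiability, define $n_t\ge0$ by $\partial_tQ_tg=-n_t^2/t^2$. Then
\[
\sum_yK(x,y)(Q_tg(y)-Q_tg(x))_+^2\le\frac{J\,(2n_t(x)+\ell)^2}{t^2}.
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) Given probability measures $p$ and $(q_y)_{y\in\cX}$, let $r=\sum_yp(y)q_y$. Then $r(d_x)\le p(d_x)+\sum_yp(y)q_y(d_y)$. The Cauchy--Schwarz inequality gives
\[
r(g)+\frac{r(d_x)^2}{s+t}\le\sum_yp(y)\Big(q_y(g)+\frac{q_y(d_y)^2}{t}\Big)+\frac{p(d_x)^2}{s}.
\]
Now optimize over the $q_y$ and then over $p$.

(ii) Let $h=\tQ_tg$ and suppose that $a=h(x)-h(y)>0$. For small $s$, test $\tQ_sh(x)$ with $(1-\eps)\delta_x+\eps\delta_y$, where $\eps=sa/(2d(x,y)^2)$. By (i),
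\[
\tQ_{t+s}g(x)\le h(x)-\frac{sa^2}{4d(x,y)^2},
\]
which proves the first inequality. For $0<s<t$, convexity and $\tQ_sg\le g$ give $-\partial_t^+\tQ_tg\le(g-\tQ_tg)/(t-s)$. Let $s\to0$.

(iii) Choose a minimizing sequence $(z_k)$ for $Q_tg(x)$ such that $d(x,z_k)$ converges to some number $n$. For all $s>0$ we get $Q_sg(x)\le Q_tg(x)+n^2(1/s-1/t)$, with equality at $s=t$. Hence $n=n_t(x)$. The same sequence gives
\[
Q_tg(y)-Q_tg(x)\le\frac{(n+d(x,y))^2-n^2}{t}\le\frac{d(x,y)(2n+\ell)}{t}
\]
whenever $K(x,y)>0$, and the claim follows.
\end{proof}

\section{$L^1$-transport inequalities for positively curved chains}\label{s:L1}

Curvature enters the paper only through the estimate
\begin{equation}\label{e:grad}
\Gamma(P_th)\le\frac J2\,e^{-2\kappa t}\qquad\text{for all bounded $1$-Lipschitz }h.
\end{equation}
Under the coarse Ricci bound, it holds because $P_th$ is $e^{-\kappa t}$-Lipschitz. Under CD$(\kappa,\infty)$, it follows from the classical bound $\Gamma(P_th)\le e^{-2\kappa t}P_t\Gamma(h)$; see \cite{KKRT} or \cite[Lemma 3.1]{FS}.

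The following consequences are essentially known. See \cite{Oll,LMP} for the diameter, \cite{Oll,KKRT} for the spectral gap, and \cite{GLWY,FS,OSY} for the transport inequality.

\begin{prop}\label{p:L1}
If \eqref{e:grad} holds, then $D\le2\sqrt{J_gJ}/\kappa$, and \eqref{P} and \eqref{T} hold.
\end{prop}

\begin{proof}
Let $h$ be bounded and $1$-Lipschitz. By the Cauchy--Schwarz inequality, $(LP_th)^2\le2J_g\Gamma(P_th)\le J_gJe^{-2\kappa t}$. By ergodicity,
\begin{equation}\label{e:rep}
h-\pi(h)=-\int_0^\infty LP_th\,dt,
\end{equation}
so $|h-\pi(h)|\le\sqrt{J_gJ}/\kappa$. Taking $h=\min(d_x,r)$ and letting $r\to\infty$ bounds the diameter.

Since $\cE(P_th)\le\frac J2e^{-2\kappa t}$ for all $t$, the spectral measure of $h$ for the self-adjoint operator $-L$ does not charge $(0,\kappa)$. Bounded Lipschitz functions are dense in $L^2(\pi)$, because $(1-rd_x)_+\to\mathbf 1_{\{x\}}$ as $r\to\infty$. So $-L$ has no spectrum in $(0,\kappa)$. Its kernel consists of the constants, and \eqref{P} follows.

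Finally, let $f$ be a probability density, $u=\sqrt f$, and let $k$ be bounded. By reversibility and the Cauchy--Schwarz inequality, as in \cite{SY},
\begin{equation}\label{e:ibp}
-\pi(fLk)=2\pi\big(u\,\Gamma(u,k)\big)\le2\sqrt{\cE(u)\,\pi(f\Gamma(k))}\le\sqrt{\I_\pi(f)\,\|\Gamma(k)\|_\infty}.
\end{equation}
Apply this to $k=P_th$ and use \eqref{e:rep}. We obtain $\pi(fh)-\pi(h)\le\kappa^{-1}\sqrt{J\I_\pi(f)/2}$, which is \eqref{T}.
\end{proof}

\begin{rmq}\label{r:gamma}
Under CD$(\kappa,\infty)$, the same computation gives
\[
\big(\pi(fh)-\pi(h)\big)^2\le\kappa^{-2}\I_\pi(f)\qquad\text{for all bounded $h$ with }\Gamma(h)\le1.
\]
In \cite{FS} this is proved with an additional factor $2$, and is stated as a bound on $W_1$ for the distance $d_\Gamma(x,y)=\sup\{h(x)-h(y):\Gamma(h)\le1\}$. That reformulation uses that $1$-Lipschitz functions for $d_\Gamma$ satisfy $\Gamma\le1$. When this is true, $J\le2$ for $d=d_\Gamma$, and Theorem \ref{t:info} applies with this bound on $J$. It is not always true. On the hypercube of Section \ref{s:examples}, coordinate functions show that distinct points are at $d_\Gamma$-distance at least $2\sqrt N$. Hence $2\sqrt N$ times the indicator of the odd vertices is $1$-Lipschitz, while it has $\Gamma=N$.
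\end{rmq}

\section{$L^2$-transport inequalities}\label{s:L2}

In this section we assume only \eqref{P} and \eqref{T}, and we set
\[
b=J/\kappa.
\]
By \eqref{e:onesided}, $\I_\pi(f)\le4$ for every probability density. Applying \eqref{T} to Dirac masses thus shows that $D<\infty$. In particular Lipschitz functions are bounded, and Section \ref{s:prelim} applies.

We prove one bound that is efficient far from equilibrium and one that is efficient near equilibrium, and then combine them.

\subsection{A defective inequality}

Inequality \eqref{T} controls the mean of a Lipschitz function under $\nu$. The next lemma controls its second moment with the same leading constant. The proof uses a continuous version of the IMS localization formula from the theory of Schr\"odinger operators \cite{CFKS}.

\begin{lem}\label{l:hardy}
If $h$ is $1$-Lipschitz and $\pi(h)=0$, then every probability measure $\nu=f\pi$ satisfies
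\[
\nu(h^2)\le\tfrac12S(f)+b.
\]
\end{lem}

\begin{proof}
Let $w\in L^2(\pi)$ be nonnegative and nonzero. Applying \eqref{T} to the density $w^2/\pi(w^2)$, we get for every $s\in\R$
\begin{equation}\label{e:lin}
\pi\big((2sh-s^2)w^2\big)\le\frac{\pi(hw^2)^2}{\pi(w^2)}\le\frac{2J}{\kappa^2}\,\cE(w).
\end{equation}
Let $\chi$ be the square root of the centered Gaussian density of variance $b/2$, so that
\[
\int\chi(r)^2\,dr=1,\qquad\int r^2\chi(r)^2\,dr=\frac b2,\qquad\int\chi'(r)^2\,dr=\frac1{2b}.
\]
We apply \eqref{e:lin} to $w_s=u\,\chi(h-s)$, where $u=\sqrt f$, and integrate over $s\in\R$. Since $2sh-s^2=h^2-(h-s)^2$, the left-hand side integrates to $\nu(h^2)-b/2$.

For the right-hand side, use $\|\chi(\cdot+r)-\chi\|_2\le|r|\,\|\chi'\|_2$ to get
\begin{align*}
\int(w_s(x)-w_s(y))^2\,ds
&=(u(x)-u(y))^2\\
&\qquad+u(x)u(y)\int\big(\chi(h(x)-s)-\chi(h(y)-s)\big)^2ds\\
&\le(u(x)-u(y))^2+\frac{f(x)+f(y)}2\cdot\frac{d(x,y)^2}{2b}.
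\end{align*}
Summing against $\frac12\pi(x)K(x,y)$ and using reversibility, we find
\[
\int\cE(w_s)\,ds\le\cE(u)+\frac J{4b}=\frac{\I_\pi(f)+\kappa}{4}.
\]
Therefore $\nu(h^2)-b/2\le S(f)/2+b/2$.
\end{proof}

We also need Gaussian concentration, which follows from \eqref{T} by the argument of \cite{GLWW,FS}. Write $d_B=d(\cdot,B)$.

\begin{lem}\label{l:conc}
For every nonempty $B\subset\cX$, we have $\pi(d_B)^2\le b\log(1/\pi(B))$.
\end{lem}

\begin{proof}
Let $h=\pi(d_B)-d_B$. For $\theta\ge0$, let $\Lambda(\theta)=\log\pi(e^{\theta h})$ and $f_\theta=e^{\theta h-\Lambda(\theta)}$. The inequality $(e^{r/2}-e^{s/2})^2\le\frac18(r-s)^2(e^r+e^s)$ gives $\I_\pi(f_\theta)\le\theta^2J/2$. By \eqref{T}, $\Lambda'(\theta)=\pi(f_\theta h)\le b\theta/2$. Hence
\[
\pi(B)e^{\theta\pi(d_B)}\le e^{\Lambda(\theta)}\le e^{b\theta^2/4}.
\]
Take $\theta=2\pi(d_B)/b$.
\end{proof}

Concentration is known to imply transport-entropy inequalities with an additive defect \cite{GRS,Mil}. Lemma \ref{l:hardy} gives a counterpart for the Fisher information.

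\begin{prop}\label{p:defect}
Every probability measure $\nu=f\pi$ satisfies
\[
W_2(\nu,\pi)\le\sqrt{\tfrac12S(f)+b}+\sqrt b.
\]
\end{prop}

\begin{proof}
Let $g$ be bounded. For $s\in(0,1)$, let $q(s)=\inf\{r:\pi(g\le r)\ge s\}$ and $B_s=\{g\le q(s)\}$. Then $\pi(B_s)\ge s$ and $\int_0^1q(s)\,ds=\pi(g)$. Restricting the infimum that defines $Q_1g$ to $B_s$ gives $Q_1g\le q(s)+d_{B_s}^2$. Consequently
\[
\nu(Q_1g)-\pi(g)\le\int_0^1\nu(d_{B_s}^2)\,ds.
\]
By Lemma \ref{l:hardy} applied to $d_{B_s}-\pi(d_{B_s})$, and by Lemma \ref{l:conc},
\[
\nu(d_{B_s}^2)^{1/2}\le\sqrt{\tfrac12S(f)+b}+\sqrt{b\log(1/s)}.
\]
Since $\int_0^1\log(1/s)\,ds=1$, the triangle inequality in $L^2(0,1)$ and \eqref{e:dual} finish the proof.
\end{proof}

\subsection{Transport-variance inequalities}

In the continuous setting, a Poincar\'e inequality bounds $W_2^2$ by the variance of the density \cite{Jou,Pey,Liu20}. Here are the discrete versions that we need. The proof of the first one is close to that of the Dirichlet energy bound in \cite[Section 3.2]{FS}.

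\begin{lem}\label{l:var}
Let $F\in L^2(\pi)$ be a probability density and let $\beta=\sqrt{b\Var_\pi(F)}$. Then
\[
\tW_2(\pi|F\pi)^2\le\beta^2,\qquad\tW_2(F\pi|\pi)^2\le4\beta^2,
\]
and, if $\ell<\infty$, $W_2(F\pi,\pi)^2\le4\beta^2+2\ell\beta$.
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality and \eqref{P}, every bounded $\varphi$ satisfies
\begin{equation}\label{e:cov}
|\pi((F-1)\varphi)|\le\beta\sqrt{\cE(\varphi)/J}.
\end{equation}
Fix a bounded $g$ and let $N_t$ be the norm of $|\tn\tQ_tg|$ in $L^2(\pi)$. By \eqref{e:onesided} and \eqref{e:slope}, $\cE(\tQ_tg)\le JN_t^2$. Lemma \ref{l:HJ}(ii) and \eqref{e:cov} give
\[
\pi(F\tQ_1g)-\pi(g)=\pi((F-1)\tQ_1g)-\pi(g-\tQ_1g)\le\beta N_1-\tfrac14N_1^2\le\beta^2.
\]
By \eqref{e:dual}, this is the first inequality.

For the second, let $\rho_t=t^2+(1-t^2)F$ and $\Psi(t)=\pi(\rho_t\tQ_tg)$ for $t\in(0,1]$. Since $\rho_t\ge t^2$,
\[
\Psi'(t)=2t\,\pi((1-F)\tQ_tg)+\pi(\rho_t\,\partial_t\tQ_tg)\le2t\beta N_t-\tfrac14t^2N_t^2\le4\beta^2.
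\]
We have $\Psi(1)=\pi(\tQ_1g)$ and $\limsup_{t\to0}\Psi(t)\le\pi(Fg)$. Thus $\pi(\tQ_1g)-\pi(Fg)\le4\beta^2$, as required.

For the third, take instead $\Psi(t)=\pi(\rho_tQ_tg)$ and $N_t=\pi(n_t^2)^{1/2}$. By \eqref{e:onesided} and Lemma \ref{l:HJ}(iii), $\cE(Q_tg)\le J(2N_t+\ell)^2/t^2$. Hence
\[
\Psi'(t)\le2\beta(2N_t+\ell)-N_t^2\le4\beta^2+2\ell\beta,
\]
and we conclude in the same way.
\end{proof}

\subsection{Removing the defect}

We apply Proposition \ref{p:defect} only to a part of $\nu$ whose mass is controlled by the Fisher information. The remaining part has a density of small variance.

\begin{proof}[Proof of Theorem \ref{t:self}]
We may assume that $f$ is not constant. Write $S=S(f)$, $u=\sqrt f$, $m=\pi(u)>0$ and $v=(u-m)_+$. Then $f=\Phi(u)+v^2$, where
\[
\Phi(r)=\begin{cases}r^2&\text{if }0\le r\le m,\\ 2mr-m^2&\text{if }r\ge m.\end{cases}
\]
The function $\Phi$ is nonnegative, convex and $2m$-Lipschitz. Let $\alpha=\pi(\Phi(u))$. Then $\alpha\ge m^2$ by Jensen's inequality, and $1-\alpha=\pi(v^2)>0$. We obtain a convex combination of probability densities
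\[
f=\alpha F+(1-\alpha)G,\qquad F=\frac{\Phi(u)}\alpha,\quad G=\frac{v^2}{1-\alpha}.
\]

By \eqref{P}, $b\Var_\pi(u)\le S/4$. The number $\beta$ associated with $F$ in Lemma \ref{l:var} therefore satisfies
\begin{equation}\label{e:F}
\alpha\beta^2=\frac{b\Var_\pi(\Phi(u))}{\alpha}\le\frac{4m^2\,b\Var_\pi(u)}{\alpha}\le S,\qquad\text{and so}\qquad\alpha\beta\le\sqrt S.
\end{equation}
As for $G$, the bounds $\cE(v)\le\cE(u)$ and $\pi(v^2)\le\Var_\pi(u)$ give
\[
(1-\alpha)S(G)\le S,\qquad(1-\alpha)b\le S/4.
\]
By Proposition \ref{p:defect},
\begin{equation}\label{e:G}
(1-\alpha)W_2(G\pi,\pi)^2\le\Big(\sqrt{\tfrac12+\tfrac14}+\tfrac12\Big)^2S\le2S.
\end{equation}

Let $\mathcal C(f)$ be any of $\tW_2(\pi|f\pi)^2$, $\tW_2(f\pi|\pi)^2$ and $W_2(f\pi,\pi)^2$. It is convex in $f$ and bounded by $W_2(f\pi,\pi)^2$. So \eqref{e:G} gives $\mathcal C(f)\le\alpha\,\mathcal C(F)+2S$. By Lemma \ref{l:var} and \eqref{e:F}, the term $\alpha\,\mathcal C(F)$ is at most $S$, $4S$ and $4S+2\ell\sqrt S$ respectively.
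\end{proof}

\begin{proof}[Proof of Theorem \ref{t:info}]
Either curvature condition implies \eqref{e:grad}. Proposition \ref{p:L1} gives \eqref{P} and (i), and Theorem \ref{t:self} gives (ii) and (iii).
\end{proof}

\begin{rmq}
Suppose only that $W_1(P_t^*\delta_x,P_t^*\delta_y)\le Me^{-\kappa t}d(x,y)$ for some $M\ge1$. Then \eqref{e:grad} holds with an extra factor $M^2$, and the proof of Proposition \ref{p:L1} gives all its conclusions with $\kappa/M$ in place of $\kappa$. So do Theorems \ref{t:info} and \ref{t:ent}, which use nothing else.
\end{rmq}

\section{Applications}\label{s:appl}

\subsection{From information to entropy}

We follow the Hamilton--Jacobi method of \cite{BGL,GLWW}, which was used in \cite{FS} for the first of the three costs below. For the other two, the Hamilton--Jacobi equation controls the gradient at the endpoint of each edge where the density is smaller. The diameter bound compensates for this.

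\begin{thm}\label{t:entgen}
Assume \eqref{P} and \eqref{T}, and that $\ell\le1$. Let $b=J/\kappa$. Then every probability measure $\nu=f\pi$ satisfies
\begin{align}
\tW_2(\pi|\nu)^2&\le2\sqrt3\,b\Ent_\pi(f),\label{e:E1}\\
\tW_2(\nu|\pi)^2&\le(2\sqrt6\,b+D/2)\Ent_\pi(f),\label{e:E2}\\
W_2(\nu,\pi)^2&\le(10b+D/2)\Ent_\pi(f)+2\sqrt{7b\Ent_\pi(f)}.\label{e:E3}
\end{align}
\end{thm}

Any distance with $\ell<\infty$ can be rescaled so that $\ell\le1$, and this does not affect \eqref{P} or \eqref{T}.

\begin{proof}
We may assume $0<\Ent_\pi(f)<\infty$. We use the entropy inequality
\begin{equation}\label{e:DV}
\nu(\varphi)\le\Ent_\pi(f)+\log\pi(e^\varphi),
\end{equation}
and two bounds on the information of the measure $\mu=f_\varphi\pi$, where $f_\varphi=e^\varphi/\pi(e^\varphi)$ and $\varphi$ is bounded. The first expression in \eqref{e:onesided}, with $1-e^{-r}\le r$, gives
\begin{equation}\label{e:down}
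\I_\pi(f_\varphi)\le\sum_{x,y}\mu(x)K(x,y)(\varphi(x)-\varphi(y))_+^2.
\end{equation}
If $|\varphi(x)-\varphi(y)|\le2z$ whenever $K(x,y)>0$, the second expression gives
\begin{equation}\label{e:up}
\I_\pi(f_\varphi)\le\Big(\frac{e^z-1}{z}\Big)^2\sum_{x,y}\mu(x)K(x,y)(\varphi(y)-\varphi(x))_+^2.
\end{equation}
For $c>0$, let $\theta_c=D^{-1}\log(1+D/c)$. Since $\log(1+r)\ge2r/(2+r)$ for $r\ge0$,
\begin{equation}\label{e:theta}
\theta_c\,\frac{e^{\theta_cD}-1}{\theta_cD}=\frac1c\qquad\text{and}\qquad\frac1{\theta_c}\le c+\frac D2.
\end{equation}
In each step below we choose functions $\varphi_t$ for $t\in(0,1]$, and we write
\[
\Lambda(t)=\log\pi(e^{\varphi_t}),\qquad\mu_t=f_{\varphi_t}\pi,\qquad S_t=S(f_{\varphi_t}).
\]
Then $\Lambda$ is locally Lipschitz and $\Lambda'(t)=\mu_t(\partial_t\varphi_t)$.

\medskip\noindent\emph{Proof of \eqref{e:E1}.}
Let $g$ be bounded with $\pi(g)=0$. Take $\theta=1/(2\sqrt3\,b)$ and $\varphi_t=\theta t\,\tQ_tg$, and let $N^2=\mu_t(|\tn\tQ_tg|^2)$. By \eqref{e:down} and \eqref{e:slope}, $S_t\le b^2\theta^2t^2N^2=t^2N^2/12$. By \eqref{e:dual} and Theorem \ref{t:self},
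\[
\mu_t(\tQ_tg)\le\frac{3S_t}{t}\le\frac{tN^2}4.
\]
Lemma \ref{l:HJ}(ii) now gives $\Lambda'(t)\le\theta\mu_t(\tQ_tg)-\theta tN^2/4\le0$. As $\Lambda(0+)=0$, we get $\Lambda(1)\le0$. By \eqref{e:DV}, $\nu(\tQ_1g)\le\Ent_\pi(f)/\theta$, and \eqref{e:E1} follows by duality.

\medskip\noindent\emph{Proof of \eqref{e:E2}.}
We must bound $\pi(\tQ_1g)-\nu(g)$. We first show that $g$ may be replaced by the $2D$-Lipschitz function
\[
\hat g(y)=\inf_{y'}\{g(y')+2D\,d(y,y')\}.
\]
For any map $T:\cX\to\cX$ and any $p\in\cP(\cX)$, the image $p'$ of $p$ under $T$ satisfies $p'(d_x)^2\le p(d_x)^2+2D\sum_yp(y)d(y,Ty)$. Hence
\[
\tQ_1g(x)\le\sum_yp(y)\big(g(Ty)+2D\,d(y,Ty)\big)+p(d_x)^2.
\]
Optimizing over $T$ and $p$ gives $\tQ_1g\le\tQ_1\hat g$, while $\hat g\le g$. So we may assume that $g$ is $2D$-Lipschitz. Then
\[
0\le g-\tQ_tg\le\sup_{r\ge0}\,(2Dr-r^2/t)=D^2t.
\]
By Lemma \ref{l:HJ}(ii), $\tQ_tg$ is also $2D$-Lipschitz.

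Take $c=2\sqrt6\,b$, $\theta=\theta_c$ and $\varphi_t=\theta(1-t)\big(\pi(\tQ_1g)-\tQ_tg\big)$, and let again $N^2=\mu_t(|\tn\tQ_tg|^2)$. We may use \eqref{e:up} with $z=\theta D$. Together with \eqref{e:slope} and \eqref{e:theta}, it gives
\[
S_t\le\frac{b^2(1-t)^2N^2}{c^2}=\frac{(1-t)^2N^2}{24}.
\]
By Lemma \ref{l:HJ}(i), \eqref{e:dual} and Theorem \ref{t:self}, for $t<1$,
\[
\pi(\tQ_1g)-\mu_t(\tQ_tg)\le\pi(\tQ_{1-t}\tQ_tg)-\mu_t(\tQ_tg)\le\frac{6S_t}{1-t}\le\frac{(1-t)N^2}{4}.
\]
Therefore
\[
\Lambda'(t)\ge-\theta\big(\pi(\tQ_1g)-\mu_t(\tQ_tg)\big)+\tfrac14\theta(1-t)N^2\ge0.
\]
Since $\Lambda(1)=0$, letting $t\to0$ gives $\log\pi\big(e^{\theta(\pi(\tQ_1g)-g)}\big)\le0$. Now \eqref{e:E2} follows from \eqref{e:DV}, \eqref{e:theta} and duality.

\medskip\noindent\emph{Proof of \eqref{e:E3}.}
Let $g$ be bounded with $\pi(g)=0$, and let $0<\eps\le1/10$. Take $c=b/\eps$, $\theta=\theta_c$ and $\varphi_t=\theta t^2Q_tg$. Put $N=\mu_t(n_t^2)^{1/2}$ and $\eta=\eps t\le1/10$. Since $Q_tg$ is $(2D/t)$-Lipschitz, \eqref{e:up} applies with $z=\theta D$. By Lemma \ref{l:HJ}(iii) and \eqref{e:theta}, we get $\sqrt{S_t}\le\eta(2N+1)$. By \eqref{e:dual} and Theorem \ref{t:self}, $t\mu_t(Q_tg)\le6S_t+2\sqrt{S_t}$. Hence
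\begin{align*}
\frac{\Lambda'(t)}{\theta}=2t\mu_t(Q_tg)-N^2
&\le12\eta^2(2N+1)^2+4\eta(2N+1)-N^2\\
&\le-\tfrac12N^2+13\eta N+\tfrac{26}5\eta\\
&\le\tfrac{169}2\eta^2+\tfrac{26}5\eta\le14\eps t.
\end{align*}
Thus $\Lambda(1)\le7\theta\eps$. By \eqref{e:DV}, \eqref{e:theta} and duality,
\[
W_2(\nu,\pi)^2\le\Big(\frac b\eps+\frac D2\Big)\Ent_\pi(f)+7\eps.
\]
It remains to choose $1/\eps=10+\sqrt{7/(b\Ent_\pi(f))}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ent}]
For $d=d_g$, Proposition \ref{p:L1} gives \eqref{P}, \eqref{T} and $D\le2b$. Apply Theorem \ref{t:entgen}, and note that $2\sqrt3\le4$, $2\sqrt6+1\le6$ and $2\sqrt7\le6$.
\end{proof}

\subsection{Dimension-free concentration}

The passage from weak transport inequalities to the convex distance inequality is classical \cite{Mar,GRST}. To keep track of the constant, we give it in dual form, using Maurey's tensorization argument \cite{Mau}.

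\begin{proof}[Proof of Corollary \ref{c:convex}]
Let $\theta=\kappa/(6J)$ and let $g$ be bounded. Equality holds in \eqref{e:DV} for $f=f_\varphi$. Taking $\varphi=\theta\tQ_1g$ and $\varphi=-\theta g$, we deduce from Theorem \ref{t:ent} that
\[
\pi(e^{\theta\tQ_1g})\le e^{\theta\pi(g)},\qquad\pi(e^{-\theta g})\le e^{-\theta\pi(\tQ_1g)}.
\]
Apply the first inequality to $\tQ_1g$ and use $\tQ_2g\le\tQ_1\tQ_1g$. This proves the case $n=1$ of
\begin{equation}\label{e:tau}
\pi^{\otimes n}(e^{\theta R_ng})\ \pi^{\otimes n}(e^{-\theta g})\le1,
\end{equation}
where, for bounded $g$ on $\cX^n$,
\[
R_ng(x)=\inf_{p\in\cP(\cX^n)}\Big\{p(g)+\frac12\sum_{i=1}^n\Big(\int d_g(x_i,y_i)\,p(dy)\Big)^2\Big\}.
\]
Assume \eqref{e:tau} for $n-1$. For $y\in\cX$, put $g_y=g(\cdot,y)$ and $G(y)=-\theta^{-1}\log\pi^{\otimes(n-1)}(e^{-\theta g_y})$. For any $q\in\cP(\cX)$, considering measures $p$ with last marginal $q$ and using Jensen's inequality, we find
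\[
R_ng(x',x_n)\le\sum_yq(y)R_{n-1}g_y(x')+\tfrac12q(d_{x_n})^2.
\]
H\"older's inequality and the induction hypothesis give
\[
\int e^{\theta R_ng(x',x_n)}\,\pi^{\otimes(n-1)}(dx')\le\exp\Big(\theta q(G)+\tfrac\theta2q(d_{x_n})^2\Big).
\]
The infimum over $q$ of the right-hand side is $e^{\theta R_1G(x_n)}$. Integrating in $x_n$ and applying the case $n=1$ to $G$ proves \eqref{e:tau}.

Now take $g=nD^2\mathbf 1_{A^c}$, so that $\pi^{\otimes n}(e^{-\theta g})\ge\pi^{\otimes n}(A)$. Let $r=d_T(x,A)$, and note that $r^2\le nD^2$. If $p(A^c)=s$, the Cauchy--Schwarz inequality shows that the expression minimized in $R_ng(x)$ is at least $nD^2s+\frac12(1-s)^2r^2\ge r^2/2$. So $R_ng\ge\frac12d_T(\cdot,A)^2$, and \eqref{e:tau} gives the result.
\end{proof}

\subsection{Two examples: the hypercube and a path with a bottleneck}\label{s:examples}

\emph{The hypercube.} On $\{0,1\}^N$, let $K(x,y)=1/(2N)$ for neighbors and $K(x,x)=1/2$, and take $d=d_g$. Then $J=1/2$, and both curvature conditions hold with $\kappa=1/N$ \cite{FS,Oll}. Let $\nu=f\pi$ be the product of Bernoulli laws of parameter $\frac12+\eps$, where $0<\eps\le\frac12$. A direct computation gives
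\[
W_1(\nu,\pi)=N\eps,\qquad S(f)=N^2\big(1-\sqrt{1-4\eps^2}\big)\le4N^2\eps^2,\qquad H(f)\le2N^2\eps^2.
\]
As $\eps\to0$ we have $S(f)\sim2N^2\eps^2$, so the constant in Theorem \ref{t:info}(i) is optimal. Both weak costs are at least $W_1^2$. Since $d_g$ takes integer values, $W_2^2\ge\max(W_1^2,W_1)$. All the bounds in Theorems \ref{t:info} and \ref{t:ent} are therefore attained up to universal factors, for every $N$ and $\eps$. In particular the square root terms cannot be removed.

\medskip\noindent\emph{A path with a bottleneck.} This example shows that \eqref{P} cannot be dropped from Theorem \ref{t:self}, so the quadratic inequalities are not consequences of the $L^1$ inequality alone.

Let $n\ge2$ and $\cX=\{0,\dots,n\}\times\{+,-\}$. Set $\pi(j,\pm)=1/(2n^2)$ for $j\ge1$ and $\pi(0,\pm)=(1-1/n)/2$. Define $K$ through the conductances $\pi(x)K(x,y)$: they equal $1/(4n^2)$ between $(j,\sigma)$ and $(j+1,\sigma)$, and $n^{-4}$ between $(0,+)$ and $(0,-)$. The remaining mass is put on the diagonal. The graph is a path, and $J=1$ for $d=d_g$.

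Let $h$ be $1$-Lipschitz with $\pi(h)=0$, so that $|h(j,\sigma)|\le j+2$, and let $k$ solve $-Lk=h$. Across an edge, the increment of $k$ has absolute value $|\pi(h\mathbf 1_A)|$ divided by the conductance, where $A$ is either side of the edge. This is at most $2n^4$ for the middle edge and at most $4n^2$ for the others. It follows that $\Gamma(k)\le16n^4$, and \eqref{e:ibp} gives
\[
W_1(f\pi,\pi)^2\le16n^4\,\I_\pi(f)\qquad\text{for all probability densities }f.
\]
Now let $f$ be equal to $2$ on the $+$ side and to $0$ on the $-$ side. Then $\I_\pi(f)=8n^{-4}$. All the mass of $\pi$ at $(j,-)$ has to travel a distance larger than $j$, so
\[
\tW_2(f\pi|\pi)^2\ge\sum_{j=1}^n\frac{j^2}{2n^2}\ge\frac n6=\frac{n^5}{48}\,\I_\pi(f).
\]
The ratio between the best constants in the two inequalities thus tends to infinity with $n$.

\end{document}
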